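\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem*{introtheorem}{Theorem}
\newtheorem*{introconstruction}{Construction}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\W}{\mathbb W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\Lotimes}{\otimes^{\mathbf L}}
\newcommand{\Qd}{Q_{\mathrm{der}}}
\newcommand{\Sd}{S_{\mathrm{der}}}
\newcommand{\newterm}{\textsf}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\Spec}{Spec}
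\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\im}{Im}
\renewcommand{\labelenumi}{\emph{\alph{enumi})}}

\title{Kernels from weight filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ballard, Diemer, and Favero attach an integral kernel to a $\Gm$-scheme that is affine over a base. They show that it decomposes the equivariant derived category and that, in the smooth affine case, it recovers grade restriction windows and wall-crossing equivalences. We give a short proof of these results over any base ring. The kernel is the Rees algebra of a filtration by weights, and both the decomposition and the window theorem follow from one fact: its integral transform annihilates complexes of negative weight.
\end{abstract}

\maketitle

\section{Introduction}

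Conjectures of Bondal--Orlov \cite{BO} and Kawamata \cite{Kaw} predict that flops, and $K$-equivalences in general, preserve derived categories. The two sides of a flop are GIT quotients of a single $\Gm$-scheme \cite{Tha}, and when that scheme is smooth they can be compared through grade restriction windows \cite{Seg,BFK,HL}. Ballard, Diemer, and Favero \cite{BDF} proposed a kernel for this comparison which makes sense with arbitrary singularities. It is a derived form of a space introduced by Drinfeld \cite{Dri}.

\begin{introconstruction}[\cite{BDF}]
Let $\cA$ be a quasi-coherent $\Z$-graded algebra on a scheme $Y$, and put $Z=\underline{\Spec}_Y\,\cA$.
\begin{itemize}
\item For a graded ring $R$, let $Q(R)\subseteq R[u,u^{-1}]$ be the subring generated by $R$, by $u$, and by the image of the coaction.
\item Apply $Q$ to each level of a simplicial polynomial resolution of $\cA$. The result is a $\Gm^2$-equivariant kernel $\Qd$ on the derived product $Z\times Z$ over $Y$.
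\item Let $U^\pm\subseteq Z$ be the two semistable loci. Write $Q_+$ for the restriction of $\Qd$ to $U^+\times Z$, and $Q^{wc}$ for its restriction to $U^+\times U^-$.
\end{itemize}
\end{introconstruction}

The purpose of this note is to give a simpler proof of their main theorem.

\begin{introtheorem}
\leavevmode
\begin{enumerate}
\item There is a kernel $\Sd\in\D(\Qcoh^{\Gm^2}Z\times Z)$ for which
\[
\D(\Qcoh^{\Gm}Z)=\langle\im\Phi_{\Sd},\ \im\Phi_{\Qd}\rangle
\]
is a semi-orthogonal decomposition. The first factor consists of the complexes whose cohomology has only negative weights.
\item Suppose that $Z=\Spec R$ is affine and smooth over a ring $k$. Then $\Qd\simeq Q(R)$, and $\Phi_{Q_+}$ is an equivalence from the equivariant perfect complexes on $U^+$ onto the grade restriction window.
\item Suppose in addition that the cotangent weights at each fixed point sum to zero. Over a field this holds whenever the wall-crossing $[U^+/\Gm]\dashrightarrow[U^-/\Gm]$ is a $K$-equivalence. Then $\Phi_{Q^{wc}}$ is an equivalence, both on perfect complexes and on unbounded derived categories.
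\end{enumerate}
\end{introtheorem}

We order the factors so that there are no morphisms from right to left, as in \cite[Proposition 5.4.7]{BDF}. Over a field, the perfect complexes in b) and c) are the bounded coherent complexes. The fixed locus need not be connected.

The proof starts from the observation that $Q(R)$ is the Rees algebra of the ideals $R\cdot R_{\geq a}$, and also of the ideals $R\cdot R_{\leq b}$. Suppose that $R$ is flat over a polynomial ring whose variables have negative weight and generate $R\cdot R_{<0}$. Then $R\cdot R_{\leq b}$ has a free resolution generated in weights $\leq b$, so $\Phi_{Q(R)}$ annihilates every complex of negative weight (Proposition~\ref{prop:vanishing}). The hypothesis holds for polynomial rings, which gives a), one simplicial level at a time. It also holds for smooth rings, Zariski locally on $\Spec R_0$, which gives b). Part c) follows from b) by taking duals.

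In \cite{BDF}, part a) is proved by induction over cell attachments in a model category and then transferred to spectra of simplicial modules. Part b) passes through a Tor-independence theorem, a three-term semi-orthogonal decomposition, Luna's slice theorem, and strongly \'etale base change for both $Q$ and $\Qd$. None of these steps is needed here, and we take only definitions from \cite{BDF}. Chidambaram and Favero \cite{CF} give an explicit treatment of the analogous kernel for affine semi-free dg-algebras, and obtain windows in some singular cases. They note that its agreement with the simplicial kernel is unclear over a general ring.

Several of the ideas below are due to others. The decomposition of $\D(\Qcoh^{\Gm}\Spec R)$ whose first factor is the category of complexes of negative weight is Yeung's weight truncation \cite{Yeu}, which is modelled on a construction of Orlov \cite{Orl}; compare the baric structures of Halpern-Leistner \cite{HL,HL20}. Part a) thus identifies $\Qd$ as a kernel for weight truncation. Yeung also relates the two sides of a wall by a duality. The use of the Koszul complex and of the weights of local cohomology in Theorem~\ref{thm:window} is the usual mechanism behind windows; see \cite[Section 8]{VdB}, \cite{Seg,BFK,HL}, and \cite[Section 4.1]{BDF}. Generation conditions imposed locally on the quotient appear in \cite{SvdB}, and homogeneous coordinates at a fixed point go back to Bia{\l}ynicki-Birula \cite{BB}. Our contribution is the vanishing argument for $Q$ and the deduction of the whole theorem from it.

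Here is a guide to the sections.
\begin{itemize}
\item Section~\ref{sec:affine} describes $Q(R)$ and proves the vanishing statement.
\item Section~\ref{sec:smooth} proves b) and c) for the kernel $Q(R)$.
\item Section~\ref{sec:general} proves a), and shows that $\Qd\simeq Q(R)$ for smooth $R$.
\item The appendix deduces the numerical condition in c), which is the hypothesis used in \cite[Corollary 4.2.11]{BDF}, from $K$-equivalence.
\end{itemize}

\section{Affine constructions}\label{sec:affine}

\subsection{The kernel}\label{sec:kernel}

Let $k$ be a commutative ring and $R$ a $\Z$-graded commutative $k$-algebra, with $k$ in degree zero. We call the degree the \newterm{weight}, and write $\D(R)$ for the unbounded derived category of graded modules. We set $M(i)_n=M_{i+n}$, so that $R(-w)$ is generated in weight $w$. A complex is \newterm{negative} if its cohomology vanishes in all weights $\geq0$. Put $I^+=R\cdot R_{>0}$ and $I^-=R\cdot R_{<0}$.

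A \newterm{kernel} is a complex $K$ of $\Z^2$-graded $R\otimes_kR$-modules. Then $K_{*,b}=\bigoplus_aK_{a,b}$ is a complex of graded modules over the first copy of $R$, and $K_{a,*}$ is one over the second. The equivariant integral transform $\Phi_K\colon\D(R)\to\D(R)$ is given by
\begin{equation}\label{eq:transform}
\Phi_K(M)_b=(M\Lotimes_RK_{*,b})_0,
\end{equation}
with $R$ acting through the second copy. It preserves direct sums, and $\Phi_K(R(a))=K_{a,*}$.

Let $\Delta=R[u,u^{-1}]$, and define $p,s\colon R\to\Delta$ by $p(r)=r$ and $s(r)=ru^{\deg r}$ for homogeneous $r$. These maps make $\Delta$ a kernel, with $\Delta_{a,b}=R_{a+b}u^b$. We identify $\Delta_{a,b}$ with $R_{a+b}$. Since $\Delta_{*,b}=R(b)$, we have $\Phi_\Delta=\Id$.

\begin{definition}[{\cite[Definition 2.1.6]{BDF}}]\label{def:Q}
Let $Q=Q(R)$ be the subalgebra of $\Delta$ generated by $p(R)$, $s(R)$, and $u$. We put $S=S(R)=\Delta/Q$.
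\end{definition}

For every $M$ there is thus a natural exact triangle
\begin{equation}\label{eq:triangle}
\Phi_QM\longrightarrow M\xrightarrow{\ \delta_M\ }\Phi_SM.
\end{equation}

\begin{lemma}\label{lem:rees}
We have $Q_{a,b}=\sum_{n\geq0}R_{a+n}R_{b-n}$. Hence
\[
Q_{a,*}=(R\cdot R_{\geq a})(a),\qquad Q_{*,b}=(R\cdot R_{\leq b})(b),
\]
and $S_{a,b}=0$ unless $a>0>b$. In particular, $\Phi_SM$ is negative for every $M$, and $\Phi_S(R(-w))=0$ for $w\geq0$.
\end{lemma}

\begin{proof}
The algebra $Q$ is spanned by the elements $p(r)s(r')u^n$ with $r,r'$ homogeneous and $n\geq0$. Such an element is $rr'$, placed in bidegree $(\deg r-n,\deg r'+n)$. This gives the three formulas. If $a\leq0$ or $b\geq0$, the corresponding ideal contains $1$.
\end{proof}

The formulas show that reversing the grading of $R$ exchanges $Q_{a,*}$ and $Q_{*,-a}$. They also show that $Q$, and hence $\Phi_Q$, commutes with inverting elements of $R_0$.

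\subsection{The vanishing statement}

\begin{definition}
A family $(x_i)$ of homogeneous elements of positive weight is a system of \newterm{positive coordinates} if it generates $I^+$ and makes $R$ flat over the polynomial ring $k[x_i]$. \newterm{Negative coordinates} are defined in the same way, using negative weights and $I^-$. The families may be empty or infinite.
\end{definition}

\begin{example}\label{ex:polynomial}
A polynomial ring on any set of homogeneous variables has coordinates of both kinds, namely its variables of positive weight and its variables of negative weight.
\end{example}

\begin{lemma}\label{lem:coordinates}
Let $(x_i)$ be positive coordinates and put $A=k[x_i]$. Then $R=A\cdot R_{\leq0}$, and for every $a\in\Z$,
\[
R\cdot R_{\geq a}=A_{\geq a}R\cong A_{\geq a}\otimes_AR.
\]
\end{lemma}

\begin{proof}
A homogeneous element of positive weight can be written as $\sum x_ir_i$ with the $r_i$ of smaller weight, so $R=A\cdot R_{\leq0}$ by induction. Comparing weights gives $R_{\geq a}\subseteq A_{\geq a}R$, and hence the equality of ideals. The isomorphism holds because $A_{\geq a}$ is an ideal of $A$ and $R$ is flat over $A$.
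\end{proof}

\begin{proposition}\label{prop:vanishing}
If $R$ has negative coordinates, then $\Phi_QM=0$ for every negative complex $M$.
\end{proposition}

\begin{proof}
Let $B$ be the polynomial ring on the negative coordinates. Lemma~\ref{lem:rees}, together with Lemma~\ref{lem:coordinates} for the reversed grading, gives $Q_{*,b}=B_{\leq b}(b)\otimes_BR$. Both $B$ and $B_{\leq b}(b)$ live in weights $\leq0$, so the latter has a free resolution generated in weights $\leq0$. By flatness, $Q_{*,b}$ has a resolution $F$ by direct sums of modules $R(w)$ with $w\geq0$. Then $\Phi_Q(M)_b=(M\otimes_RF)_0$ is an increasing union of finite extensions of shifted sums of the complexes $M_w$ with $w\geq0$. All of these are acyclic.
\end{proof}

\section{The smooth case}\label{sec:smooth}

Throughout this section $R$ is smooth over $k$ and $Z=\Spec R$.

\subsection{Coordinates at a fixed point}

A \newterm{fixed point} is a prime $z$ containing $I^++I^-$. Its residue field $\kappa(z)$ is a graded $R$-algebra concentrated in weight zero. We say that a statement holds \newterm{near} $z$ if it holds after inverting some element of $R_0\setminus z$. Let $\eta^+(z)$ be the sum of the positive weights of $\Omega_{R/k}\otimes_R\kappa(z)$, and let $-\eta^-(z)$ be the sum of its negative weights.

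\begin{lemma}\label{lem:nakayama}
Let $M$ be a finitely generated graded module and $z$ a fixed point. Homogeneous elements of $M$ that span $M\otimes_R\kappa(z)$ generate $M$ near $z$. If $M$ is projective and they form a basis of $M\otimes_R\kappa(z)$, they form a basis of $M$ near $z$.
\end{lemma}

\begin{proof}
Let $N$ be the quotient of $M$ by the given elements. By Nakayama's lemma, the annihilator of $N$ is not contained in $z$. This ideal is homogeneous, and $z$ contains every homogeneous element of nonzero weight, so the ideal meets $R_0\setminus z$. For the second claim, apply the first to the kernel of the resulting split surjection from a free module onto $M$.
\end{proof}

\begin{proposition}\label{prop:charts}
\leavevmode
\begin{enumerate}
\item Near a fixed point $z$, there are homogeneous elements $t_1,\dots,t_n$ such that the $dt_i$ form a basis of $\Omega_{R/k}$ and $R$ is flat over $k[t_1,\dots,t_n]$. The $t_i$ of positive weight are positive coordinates, and those of negative weight are negative coordinates.
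\item If no fixed point lies over a prime $y\subset R_0$, then for some $f\in R_0\setminus y$ the ring $R_f$ has a homogeneous unit of nonzero weight.
\end{enumerate}
\end{proposition}

\begin{proof}
a) Choose homogeneous $t_i$ whose differentials form a basis of $\Omega_{R/k}\otimes_R\kappa(z)$. By Lemma~\ref{lem:nakayama} they form a basis of $\Omega_{R/k}$ near $z$. A map of smooth $k$-schemes inducing an isomorphism on differentials is \'etale \cite[Section 2.2]{BLR}, so $R$ is then flat over $k[t_1,\dots,t_n]$, and hence over the polynomial ring on any subset of the $t_i$.

Define a $k$-linear map $\partial\colon R\to I^+\otimes_R\kappa(z)$ by sending a homogeneous element $r$ to $r\otimes1$ if it has positive weight, and to $0$ otherwise. This is a derivation. Indeed, the Leibniz rule for a product of two homogeneous elements is clear if one of them has weight zero. If neither does, then both vanish at $z$ and both sides of the rule are zero. Thus $\partial$ induces a surjection $\Omega_{R/k}\otimes_R\kappa(z)\to I^+\otimes_R\kappa(z)$, and the $t_i$ of positive weight span the target.

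The ideal $I^+$ is finitely generated, by the members of positive weight in a finite set of homogeneous algebra generators of $R$. So the $t_i$ of positive weight generate $I^+$ near $z$, by Lemma~\ref{lem:nakayama}. The same argument applies to $I^-$.

b) If $R_nR_{-n}\subseteq y$ for all $n\neq0$, then $y\oplus\bigoplus_{n\neq0}R_n$ is a fixed point over $y$. Hence there are $n\neq0$, $r\in R_n$, and $r'\in R_{-n}$ with $rr'\notin y$. Take $f=rr'$.
\end{proof}

We call a localization as in a) a \newterm{chart at} $z$, and one as in b) a \newterm{trivial chart}. Together these cover $Z$. A trivial chart has units of arbitrarily large positive and negative weight. On it, therefore, $Q=\Delta$, both $I^\pm$ are the unit ideal, and every negative complex is zero. Applying Proposition~\ref{prop:vanishing} on the remaining charts gives the following.

\begin{corollary}\label{cor:smoothvanishing}
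For smooth $R$, the functor $\Phi_Q$ annihilates negative complexes. \qed
\end{corollary}

\subsection{Windows and wall-crossing}

Let $j\colon U\to Z$ be the inclusion of a quasi-compact invariant open subset. Write $\D(U)=\D(\Qcoh^{\Gm}U)$, and let $\Perf(U)$ be its subcategory of perfect complexes. The derived functor $j_*$ is computed by a finite \v Cech complex. It therefore preserves direct sums, commutes with passage to charts, and satisfies $j^*j_*=\Id$. It follows that perfect complexes are compact and that the objects $j^*R(i)$ generate $\D(U)$. The compact objects of a compactly generated category form the thick subcategory generated by any set of compact generators \cite[Theorem 2.1]{Nee}. Hence $\Perf(U)$ is the category of compact objects, and is thickly generated by the $j^*R(i)$.

We apply this to the inclusions $j_\pm$ of $U^\pm=Z\setminus V(I^\pm)$. By the projection formula and flat base change, the restrictions of $Q$ to $U^+\times Z$ and to $U^+\times U^-$ have transforms
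\[
\Phi_{Q_+}=\Phi_Q\circ j_{+*},\qquad \Phi_{Q^{wc}}=j_-^*\circ\Phi_{Q_+}.
\]
These are the functors of the introduction, by Corollary~\ref{cor:recovery} below.

\begin{definition}\label{def:window}
The \newterm{grade restriction window} $\W^+\subseteq\Perf(Z)$ consists of those $E$ such that, for every fixed point $z$, the cohomology of $E\Lotimes_R\kappa(z)$ has weights in $[0,\eta^+(z))$. The subcategory $\W^-$ is defined in the same way by the interval $(-\eta^-(z),0]$.
\end{definition}

This is the grade restriction rule in the form of \cite{HL}. The next lemma shows that it is equivalent to asking that $E$ be generated near each $z$ by the $R(-w)$ with $0\leq w<\eta^+(z)$. So it also agrees with \cite[Definition 4.2.7]{BDF}, where $\mu=-\eta^+$.

\begin{lemma}\label{lem:minimal}
Near a fixed point $z$, a perfect complex $E$ is isomorphic to a bounded complex of finite sums of modules $R(-w)$, where $w$ runs over the weights of the cohomology of $E\Lotimes_R\kappa(z)$.
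\end{lemma}

\begin{proof}
Represent $E$ by a bounded complex of finitely generated graded projective modules. By Lemma~\ref{lem:nakayama} we may assume that they are free. A matrix entry of the differential that does not vanish at $z$ has weight zero. We may invert it and split off a contractible summand of rank two. After finitely many steps the differential vanishes at $z$, and the claim follows.
\end{proof}

\begin{theorem}\label{thm:window}
The functors $\Phi_{Q_+}$ and $j_+^*$ are mutually inverse equivalences between $\Perf(U^+)$ and $\W^+$.
\end{theorem}

\begin{proof}
Write $j=j_+$. Elements of positive weight act locally nilpotently on the cohomology of a negative complex, so $j^*$ annihilates negative complexes. Lemma~\ref{lem:rees} and \eqref{eq:triangle} now give $j^*\Phi_Q\cong j^*$, and therefore $j^*\Phi_{Q_+}\cong j^*j_*\cong\Id$.

Next we show that for $E\in\W^+$ the natural maps
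\begin{equation}\label{eq:roof}
E\longleftarrow\Phi_QE\longrightarrow\Phi_Qj_*j^*E=\Phi_{Q_+}j^*E
\end{equation}
are isomorphisms. This can be checked on charts, and is clear on trivial ones. Consider a chart at $z$, with positive coordinates $x_1,\dots,x_c$. Their weights sum to $\eta=\eta^+(z)$. By Lemma~\ref{lem:minimal}, after shrinking the chart it suffices to treat $E=R(-w)$ with $0\leq w<\eta$.

For such $E$ the left map is an isomorphism by Lemma~\ref{lem:rees}. The fiber of $R\to j_*j^*R$ is the extended \v Cech complex of the $x_i$. Since $R$ is flat over $A=k[x_1,\dots,x_c]$, its only cohomology is
\[
H\otimes_AR,\qquad\text{where}\quad H=H^c_{(x_1,\dots,x_c)}(A)=(x_1\cdots x_c)^{-1}k[x_1^{-1},\dots,x_c^{-1}].
\]
The module $H$ has weights $\leq-\eta$. So does $H\otimes_AR$, because $R=A\cdot R_{\leq0}$. The fiber of $E\to j_*j^*E$ therefore has cohomology in weights $\leq w-\eta<0$. By Proposition~\ref{prop:vanishing} it is annihilated by $\Phi_Q$, so the right map in \eqref{eq:roof} is an isomorphism as well.

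It remains to show that $\Phi_{Q_+}F\in\W^+$ for $F\in\Perf(U^+)$. On a trivial chart, $\Phi_{Q_+}F=F$ is perfect. On a chart at $z$ with $c=0$, the set $U^+$ is empty and $\Phi_{Q_+}F=0$. If $c>0$, the Koszul complex of the $x_i$ is exact on $U^+$. Its end terms are $R(-\eta)$ and $R$, and its other terms are sums of $R(-w)$ with $0<w<\eta$. Using its twists and inducting in both directions, we see that the $j^*R(-w)$ with $0\leq w<\eta$ generate all the $j^*R(i)$. Hence they thickly generate $\Perf(U^+)$ on this chart. We have just seen that $\Phi_{Q_+}$ sends them to the $R(-w)$. Thus $\Phi_{Q_+}F$ is perfect on the chart and satisfies the weight condition at $z$.
\end{proof}

\begin{corollary}\label{cor:wallcrossing}
If $\eta^+(z)=\eta^-(z)$ for every fixed point $z$, then $\Phi_{Q^{wc}}$ gives equivalences $\Perf(U^+)\to\Perf(U^-)$ and $\D(U^+)\to\D(U^-)$.
\end{corollary}

\begin{proof}
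Theorem~\ref{thm:window} for the reversed grading shows that $j_-^*\colon\W^-\to\Perf(U^-)$ is an equivalence. Duality of perfect complexes commutes with $j_-^*$ and negates the weights at fixed points, so by hypothesis it exchanges $\W^-$ and $\W^+$. Hence $j_-^*\colon\W^+\to\Perf(U^-)$ is an equivalence, and so is its composite with $\Phi_{Q_+}$. Finally, $\Phi_{Q^{wc}}\colon\D(U^+)\to\D(U^-)$ is a sum-preserving functor between compactly generated categories which is an equivalence on compact objects, so it is an equivalence.
\end{proof}

The functor in \cite[Corollary 4.2.11]{BDF} differs from $\Phi_{Q^{wc}}$ by a twist by a character, so it too is an equivalence.

\section{The general case: polynomial resolutions}\label{sec:general}

\subsection{The derived kernel}

Let $(Y,\cO)$ be a ringed space and $\cA$ a simplicial sheaf of $\Z$-graded commutative $\cO$-algebras. This includes the setting of the introduction. When $Y$ is a point, it includes all simplicial graded $k$-algebras. We write the simplicial level in brackets to distinguish it from the weight.

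\begin{definition}\label{def:Qder}
A \newterm{polynomial resolution} of $\cA$ is a map $P\to\cA$ of simplicial sheaves of graded algebras which is an isomorphism on homotopy sheaves, and such that every stalk of every $P_{[n]}$ is a polynomial ring over $\cO_y$ on homogeneous variables. Applying Definition~\ref{def:Q} at each level and sheafifying, we set
\[
\Qd=Q(P),\qquad \Sd=S(P).
\]
\end{definition}

Polynomial resolutions exist: the diagonal $T(\cA)$ of the standard cotriple resolution \cite[Section 8.6]{Wei} by free algebras on graded sheaves of sets is a functorial one. A cofibrant replacement built by attaching the cells of \cite[Propositions 5.1.2 and 5.5.7]{BDF} is another, since at each level and stalk a cell only adjoins variables. So $\Qd$ is the kernel of \cite{BDF}. We check independence of $P$ in Corollary~\ref{cor:independence}.

We regard simplicial modules as complexes in degrees $\leq0$ by taking normalized chains. The shuffle product makes $P$ and $\cA$ sheaves of dg-algebras. Let $\D(P)$ be the derived category of weight-graded dg-modules. Restriction of scalars along the quasi-isomorphism $P\to\cA$ identifies $\D(\cA)$ with $\D(P)$. A kernel is now a $\Z^2$-graded dg-module over $P\otimes_{\cO}P\simeq\cA\Lotimes_{\cO}\cA$. Its transform is again given by \eqref{eq:transform}, and commutes with taking stalks. The triangle \eqref{eq:triangle} and Lemma~\ref{lem:rees} hold for $\Qd$ and $\Sd$.

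At each level, the stalks of $P$, $Q(P)$, and $S(P)$ are free $\cO_y$-modules on sets of monomials. So for $L=Q(P)_{*,b}$ or $L=S(P)_{*,b}$, the product $M\Lotimes_PL$ is computed by the bar complex
\begin{equation}\label{eq:bar}
\bigoplus_{m\geq0}M\otimes_{\cO}P^{\otimes m}\otimes_{\cO}L\,[m].
\end{equation}
In particular, both transforms preserve the property of having cohomology in degrees $\leq n$.

\subsection{The semi-orthogonal decomposition}

\begin{proposition}\label{prop:derivedvanishing}
\leavevmode
\begin{enumerate}
\item The functor $\Phi_{\Qd}$ annihilates negative objects of $\D(P)$.
\item If $K$ is a kernel and $K_{a,*}$ is acyclic for all $a\leq0$, then $\Phi_K\circ\Phi_{\Qd}=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Both claims can be checked on stalks, so let $Y$ be a point and $\cO=k$.

a) Let $M$ be negative. Suppose first that its cohomology lies in a single degree. Up to a shift, $M$ is then a graded $\pi_0P$-module, which we view as a constant simplicial $P$-module. By the Eilenberg--Zilber theorem \cite[Section 8.5]{Wei}, the shuffle maps give a quasi-isomorphism from \eqref{eq:bar}, with $L=Q(P)_{*,b}$, to the total complex of the bisimplicial module
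\[
(m,n)\longmapsto M\otimes_kP_{[n]}^{\otimes m}\otimes_kQ(P_{[n]})_{*,b}.
\]
For fixed $n$ this is a bar complex over the polynomial ring $P_{[n]}$, and its weight zero part computes $\Phi_{Q(P_{[n]})}(M)_b$. That vanishes by Example~\ref{ex:polynomial} and Proposition~\ref{prop:vanishing}. A first quadrant double complex with acyclic rows is acyclic, so $\Phi_{\Qd}M=0$.

Truncations of negative complexes are negative, so the claim follows for bounded $M$. If $M$ is bounded above, then for every $n$ we obtain $\Phi_{\Qd}M\cong\Phi_{\Qd}(\tau_{\leq n}M)$, which has cohomology in degrees $\leq n$. Hence $\Phi_{\Qd}M=0$. A general $M$ is the colimit of the $\tau_{\leq n}M$, and \eqref{eq:bar} commutes with this colimit.

b) For the reversed grading, part a) says that $(Q(P)_{a,*}\Lotimes_PN)_0=0$ whenever the cohomology of $N$ has only positive weights. This applies to $N=K_{*,b}$, and shows that $\Phi_K\Phi_{\Qd}(P(a))_b=0$ for all $a$ and $b$. The $P(a)$ generate $\D(P)$ under shifts, cones, and direct sums.
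\end{proof}

\begin{theorem}\label{thm:sod}
There is a semi-orthogonal decomposition
\[
\D(\cA)=\langle\im\Phi_{\Sd},\ \im\Phi_{\Qd}\rangle,
\]
in which $\im\Phi_{\Sd}$ is the category of negative objects and $\im\Phi_{\Qd}=\ker\Phi_{\Sd}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:rees}, $\Phi_{\Sd}$ takes values in negative objects. Conversely, if $N$ is negative, then $\delta_N\colon N\to\Phi_{\Sd}N$ is an isomorphism by Proposition~\ref{prop:derivedvanishing}a). Lemma~\ref{lem:rees} also lets us take $K=\Sd$ in Proposition~\ref{prop:derivedvanishing}b). Thus $\Phi_{\Sd}\Phi_{\Qd}=0$, and \eqref{eq:triangle} gives $\im\Phi_{\Qd}=\ker\Phi_{\Sd}$. In particular, both images are triangulated subcategories.

Let $g\colon M\to N$ be a morphism with $\Phi_{\Sd}M=0$ and $N$ negative. Then $\delta_N\circ g=\Phi_{\Sd}(g)\circ\delta_M=0$, so $g=0$. This proves semi-orthogonality, and \eqref{eq:triangle} decomposes every object.
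\end{proof}

\subsection{Comparison with the smooth case}

\begin{lemma}\label{lem:comparison}
Let $P\to\cA$ be a polynomial resolution. If $\Phi_{Q(\cA)}$ annihilates negative objects of $\D(\cA)$, then $Q(P)\to Q(\cA)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Let $C$ be the cone, viewed as a kernel over $P$. For $a\leq0$ the complex $C_{a,*}$ is the cone of $P(a)\to\cA(a)$, so it is acyclic. Hence $\Phi_C\Phi_{\Qd}=0$ by Proposition~\ref{prop:derivedvanishing}b). Both $\Phi_{Q(P)}$ and $\Phi_{Q(\cA)}$ annihilate negative objects, so $\Phi_C\Phi_{\Sd}=0$ as well. By \eqref{eq:triangle} we get $\Phi_C=0$. Therefore $C_{a,*}=\Phi_C(P(a))$ is acyclic for every $a$.
\end{proof}

\begin{corollary}\label{cor:independence}
Up to quasi-isomorphism, $\Qd$ and $\Sd$ do not depend on $P$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:derivedvanishing}a), the lemma applies to both maps in $P\leftarrow T(P)\to T(\cA)$. These maps also induce quasi-isomorphisms on $\Delta$, and hence on $S$.
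\end{proof}

\begin{corollary}\label{cor:recovery}
In the setting of the introduction, suppose that $Z$ is smooth over a ring $k$ acting in weight zero. Then $\Qd\simeq Q(\cA)$. If $Z=\Spec R$, this is the kernel $Q(R)$ of Section~\ref{sec:smooth}.
\end{corollary}

\begin{proof}
Each stalk of $\cA$ is obtained from a smooth graded $k$-algebra by inverting elements of weight zero. Corollary~\ref{cor:smoothvanishing} thus verifies the hypothesis of Lemma~\ref{lem:comparison} on stalks. If $Z=\Spec R$, the invariant map $Z\to Y$ factors through the categorical quotient $\Spec R_0$, and the last claim holds because $Q$ commutes with localization on $\Spec R_0$.
\end{proof}

\begin{remark}
The argument in \cite{BDF} appeals to the assertion that $Q$ preserves colimits \cite[Corollary 6.0.2]{BDF}. We have not used it, and for the subalgebra of Definition~\ref{def:Q} it fails in general. Give $x$ and $y$ weights $1$ and $-1$, and consider the pushout $k[x,y]\otimes_{k[xy]}k=k[x,y]/(xy)$. With $v=yu^{-1}$, the pushout of the three values of $Q$ is $k[x,v,u]/(xvu)$, whereas $Q(k[x,y]/(xy))=k[x,v,u]/(xv)$.
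\end{remark}

\subsection{The global case}

Return to a scheme $Y$ and a quasi-coherent algebra $\cA$. As in \cite[Section 5.5]{BDF}, the category $\D(\Qcoh^{\Gm}Z)$ is the subcategory of $\D(\cA)$ of objects with quasi-coherent cohomology. Likewise, $\D(\Qcoh^{\Gm^2}Z\times Z)$ consists of the kernels with quasi-coherent cohomology.

\begin{proposition}\label{prop:qcoh}
The kernels $\Qd$ and $\Sd$ have quasi-coherent cohomology, and their transforms preserve $\D(\Qcoh^{\Gm}Z)$.
\end{proposition}

\begin{proof}
The claims are local, so let $Y$ be affine. By Corollary~\ref{cor:independence} we may take $P$ to be the sheaf associated with a polynomial resolution of $\cA(Y)$ over $\cO(Y)$. Then $P$, $Q(P)$, and $S(P)$ are bounded above complexes of flat quasi-coherent sheaves. If $M$ has quasi-coherent cohomology, so does each term of \eqref{eq:bar}. The bar complex is an increasing union of finite extensions of these terms, so it too has quasi-coherent cohomology.
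\end{proof}

The decomposition of Theorem~\ref{thm:sod} therefore restricts to $\D(\Qcoh^{\Gm}Z)$, which proves part a) of the main theorem. Part b) is Corollary~\ref{cor:recovery} together with Theorem~\ref{thm:window}. Part c) is Corollary~\ref{cor:wallcrossing} together with Proposition~\ref{prop:K} below.

\section{Appendix: \texorpdfstring{$K$}{K}-equivalence and weights}

Let $k$ be a field and $Z=\Spec R$ a smooth affine $\Gm$-scheme. The stacks $X^\pm=[U^\pm/\Gm]$ have finite diagonal, and their canonical bundles are the restrictions of the equivariant bundle $\omega_Z$. The wall-crossing is a \newterm{$K$-equivalence} if $U^+\cap U^-$ is dense in both $U^\pm$ and the two canonical divisors agree on a common proper birational model. The second condition means that, on this model, the generic identification of the pulled back canonical bundles extends to an isomorphism.

\begin{proposition}\label{prop:K}
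If the wall-crossing is a $K$-equivalence, then $\eta^+(z)=\eta^-(z)$ for every fixed point $z$.
\end{proposition}

\begin{proof}
Pass to a connected chart at $z$, so that $R$ and $Q$ are domains. Let $t_1,\dots,t_n$ be as in Proposition~\ref{prop:charts}, and let $A$ be the polynomial ring on those of positive weight. If one of $U^\pm$ misses the chart, then by density both do, and $\eta^\pm(z)=0$. Otherwise, choose among the $t_i$ an element $x$ of weight $d>0$ and an element $x'$ of negative weight.

We claim that $p(x)s(x')$ is not nilpotent in $Q/uQ$. If its $m$th power lay in $uQ$, Lemmas~\ref{lem:rees} and~\ref{lem:coordinates} would give $(xx')^m\in A_{>md}R$. In $k[t_1,\dots,t_n]$, the annihilator of $(xx')^m$ modulo $A_{>md}$ is generated by the variables of positive weight. By flatness the corresponding annihilator in $R$ is $I^+$, which is a proper ideal. This proves the claim.

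There is thus a point of $\Spec Q$ at which $u$ vanishes and $p(x)s(x')$ does not. Let $V$ be a valuation ring of the fraction field of $Q$ dominating its local ring. The maps $p$ and $s$ define morphisms $\Spec V\to X^+$ and $\Spec V\to X^-$, which $u$ identifies at the generic point. By the valuative criteria for properness and separatedness, after extending $V$ both come from one map to the common model. Hence the generic identification of the two pulled back canonical bundles extends over $V$.

Now $\omega_Z$ is generated on the chart by $\theta=dt_1\wedge\dots\wedge dt_n$, which has weight $e=\eta^+(z)-\eta^-(z)$. The identification sends $s^*\theta$ to $u^ep^*\theta$, so $u^e$ is a unit of $V$. Since $u$ lies in the maximal ideal, $e=0$.
\end{proof}

\end{document}
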